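\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}

\title{Jacobi-finite quivers with three vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

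\begin{document}

\begin{abstract}
We determine which quivers with three vertices carry a potential whose Jacobian algebra is finite-dimensional. Besides the mutation-acyclic quivers and the Markov quiver there is exactly one further mutation class, that of the oriented triangle with multiplicities $(2,3,3)$. The proof combines an inequality for the dimension vectors of quotients of a projective module with a reduction to local algebras generated by square-zero elements. Both tools apply to larger quivers, and the second also decides the question for an infinite family containing the exceptional quiver $X_7$. We end with two applications. The class of $(2,3,3)$ is infinite and has no reddening sequence, although all of its proper full subquivers are acyclic. Moreover, on any number of vertices, almost every Jacobi-finite quiver is acyclic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
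\tableofcontents

\section{Introduction}

\subsection{Overview}
In \cite{DWZ08}, Derksen, Weyman and Zelevinsky lifted quiver mutation to quivers with potential $(Q,W)$ and to their completed Jacobian algebras $J(Q,W)$. When $J(Q,W)$ is finite-dimensional, Amiot \cite{Ami09} attached to it a Hom-finite $2$-Calabi--Yau category with a cluster-tilting object. Much of the additive categorification of cluster algebras takes place in these categories. It is therefore a basic problem to decide for which quivers such a potential exists.

We work over $\C$, and our quivers have no loops and no oriented $2$-cycles. We call $Q$ \emph{Jacobi-finite} if $\dim J(Q,W)<\infty$ for some potential $W$. The potential can then be chosen nondegenerate, and the property depends only on the mutation class of $Q$ (Proposition~\ref{invariance}). Quivers with at most two vertices are acyclic, so the problem first arises for three vertices. In this paper we solve it there. Let $Q(a,b,c)$ be the oriented triangle with $a$ arrows $1\to2$, with $b$ arrows $2\to3$ and with $c$ arrows $3\to1$.

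\begin{theorem}\label{main}(\S\ref{sec:proof})
A quiver with three vertices is Jacobi-finite if and only if it is mutation equivalent to one of the following:
\begin{itemize}
\item an acyclic quiver;
\item the Markov quiver $Q(2,2,2)$;
\item the quiver $Q(2,3,3)$.
\end{itemize}
\end{theorem}

Some of our results hold for any number of vertices, but we do not classify the Jacobi-finite quivers with four or more vertices.

\subsection{Jacobi-finite quivers}
Mutation-acyclic quivers are Jacobi-finite by \cite{DWZ08}. So are quivers with a maximal green sequence \cite{BDP14}, and the quivers of triangulated surfaces \cite{Lab09,Lad12,TV17}. The latter include the Markov quiver. Ladkani \cite{Lad23} found potentials with finite-dimensional Jacobian algebra on the quiver $X_7$ of Derksen and Owen \cite{DO08}.

In the opposite direction, the classical tool is the Golod--Shafarevich inequality \cite{GS64}. Iyudu and Smoktunowicz \cite{IS19} sharpened it for potentials on one vertex, by exploiting the syzygy among the cyclic derivatives. The triangles $Q(a,a,a)$ with $a\geq3$ are the direct analogues of their setting, and we claim no novelty for these.

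The mutation classes on three vertices are described in \cite{BBH11} in terms of the Markov constant $a^2+b^2+c^2-abc$. This constant equals $4$ for every $Q(2,k,k)$, and none of these quivers with $k\geq2$ is mutation-acyclic. By Theorem~\ref{main}, the boundary of Jacobi-finiteness falls inside this family, between $k=3$ and $k=4$.

\subsection{The polyhedral setting}
Call a vector $n\in\R_{>0}^{Q_0}$ \emph{balanced} if for every vertex $v$
\begin{equation}\label{eq:balanced}
w_v:=\sum_{u\to v}n_u=\sum_{v\to u}n_u>0,
\end{equation}
where the sums run over arrows. Given a balanced vector, the dimension vectors of the quotients of a projective module determine a polytope in an affine hyperplane. The Jacobian relations force this polytope to contain long segments, and comparing their lengths with the size of a circumscribed simplex gives our first obstruction.

\begin{theorem}\label{intro:ineq}(\S\ref{sec:ineq})
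If $Q$ is Jacobi-finite and $n$ is balanced, then $\sum_v n_v/w_v>1$. In particular, if $Q(a,b,c)$ is Jacobi-finite, then $a^2+b^2+c^2>abc$.
\end{theorem}

\subsection{The algebraic reduction}
On three vertices, the only classes left undecided are those of the quivers $Q(2,k,k)$. We treat a larger family at no extra cost. Let $X(k_1,\dots,k_r)$ be obtained by gluing $Q(2,k_1,k_1),\dots,Q(2,k_r,k_r)$ along their third vertices. For example, $X(k)=Q(2,k,k)$ and $X(1,1,1)=X_7$. Put $k=k_1+\dots+k_r$. For a general potential, the Jacobian algebra is controlled by a local algebra
\[
R_\Phi=\C\langle\!\langle t_1,\dots,t_k\rangle\!\rangle\big/\overline{\big(t_i^2,\ [t_i,\partial_i\Phi]\ :\ 1\leq i\leq k\big)}.
\]
We regard the algebras $R_\Phi$ as a family over the space of potentials $\Phi$. One graded member of the family can be analyzed by hand, and semicontinuity transfers the outcome to all other members.

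\begin{theorem}\label{intro:X}(\S\ref{sec:general})
The quiver $X(k_1,\dots,k_r)$ is Jacobi-finite if and only if $k_1+\dots+k_r\leq3$.
\end{theorem}

\subsection{An example}
Denote the arrows of $Q(2,3,3)$ by $x,y\colon1\to2$, by $p_1,p_2,p_3\colon2\to3$ and by $q_1,q_2,q_3\colon3\to1$. Compose paths from left to right and put $t_i=q_iyp_i$. For distinct scalars $\lambda_1,\lambda_2,\lambda_3$ consider
\[
W=\sum_{i=1}^3q_i(x+\lambda_iy)p_i+t_1t_2+t_1t_3+t_2t_3 .
\]
In $J(Q,W)$ the loops at vertex $3$ are generated by the $t_i$, and $t_i^2=0$. The three terms of length six make $z=t_1+t_2+t_3$ commute with each $t_i$. Expanding $(z-t_1-t_2)^2=0$ and taking the commutator with $t_1$ gives $2z[t_1,t_2]=0$. This forces every product of seven $t_i$'s to vanish, so $J(Q,W)$ is finite-dimensional. With four elements $t_i$ the last step is no longer available, and we will see that no other potential can replace it.

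\subsection{Structure of the paper}
In \S\ref{sec:QP} we recall quivers with potential and reduce Theorem~\ref{main} to two kinds of triangles. Theorem~\ref{intro:ineq} is proved in \S\ref{sec:quotients}. In \S\ref{sec:double} we pass from $X(k_1,\dots,k_r)$ to the algebras $R_\Phi$, whose growth we study in \S\ref{sec:growth}. These two sections are independent of \S\ref{sec:quotients}. The proof of Theorem~\ref{main} and the applications are in \S\ref{sec:applications}.

\section{Quivers with potential}\label{sec:QP}

In this section we fix notation, show that Jacobi-finiteness is a property of mutation classes, and choose representatives of the classes on three vertices.

\subsection{Reminders on Jacobian algebras}
Let $A$ be the completed path algebra of $Q$, with arrow ideal $\m$ and vertex idempotents $e_v$. Paths are composed from left to right, and modules are right modules. Thus an arrow $u\to v$ acts on a module $M$ as a map $M_u\to M_v$, where $M_v=Me_v$.

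A \emph{potential} is a possibly infinite linear combination $W$ of oriented cycles, taken up to rotation of cycles. The cyclic derivative of a cycle $c$ with respect to an arrow $a$ is $\partial_ac=\sum_{c=uav}vu$. The \emph{Jacobian algebra} is $J(Q,W)=A/I_W$, where $I_W$ is the closure of the ideal generated by the $\partial_aW$. We use the following results from \cite{DWZ08}.
\begin{enumerate}
\item[(J1)] An automorphism $\varphi$ of $A$ fixing the $e_v$ induces $J(Q,W)\cong J(Q,\varphi(W))$ (Proposition~3.7).
\item[(J2)] Mutation of quivers with potential preserves finite-dimensionality of the Jacobian algebra (Corollary~6.6).
\item[(J3)] There are countably many nonzero polynomials in the coefficients of $W$ such that $W$ is nondegenerate whenever none of them vanishes. For nondegenerate $W$, every sequence of mutations of $(Q,W)$ is defined and acts on $Q$ by ordinary quiver mutation (Proposition~7.1 and Corollary~7.4).
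\item[(J4)] The Jacobian algebra of the restriction of $(Q,W)$ to a full subquiver is a quotient of $J(Q,W)$ (Proposition~8.9).
\end{enumerate}

\subsection{General potentials}

\begin{proposition}\label{invariance}
Let $Q$ be Jacobi-finite. Then there is a nonzero polynomial in finitely many coefficients of $W$ whose nonvanishing implies $\dim J(Q,W)<\infty$. Moreover, some such $W$ is nondegenerate, and every quiver mutation equivalent to $Q$ is Jacobi-finite.
\end{proposition}

\begin{proof}
If $I_W+\m^j=I_W+\m^{j+1}$, then $\m^j\subset I_W+\m^l$ for all $l$, so $\m^j\subset I_W$. Hence $J(Q,W)$ is finite-dimensional if and only if
\[
\dim A/(I_W+\m^N)<N\quad\text{for some }N.
\]
For fixed $N$, the left hand side is the dimension of the cokernel of a matrix whose entries are linear in finitely many coefficients of $W$. A suitable minor of this matrix is the required polynomial.

Now choose the coefficients of $W$ algebraically independent over the countable field generated by the coefficients of this minor and of the polynomials in (J3). Then $W$ is nondegenerate and $\dim J(Q,W)<\infty$. The last claim follows from (J2) and (J3).
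\end{proof}

\subsection{Reminders on three-vertex quivers}
Mutating $Q(a,b,c)$ at vertex $2$ gives an acyclic quiver if $ab\leq c$. Otherwise it gives an oriented triangle with multiplicities $a$, $b$ and $ab-c$. The following descent is standard, see \cite{BBH11}.

\begin{lemma}\label{descent}
A quiver with three vertices is mutation equivalent to an acyclic quiver, to $Q(2,k,k)$ with $k\geq2$, or to some $Q(a,b,c)$ with $a^2+b^2+c^2\leq abc$.
\end{lemma}

\begin{proof}
Suppose that every quiver in the class is an oriented triangle. Take one with the fewest arrows, and let $a\leq b\leq c$ be its multiplicities. Minimality gives $c\leq ab/2$, so $a\geq2$. If $a=2$, then $b=c$. If $a\geq3$, we use that $a^2+b^2+c^2-abc$ decreases in $c$ for $c\leq ab/2$. It is therefore at most its value $a^2+(2-a)b^2\leq0$ at $c=b$.
\end{proof}

\section{Quotients of projective modules}\label{sec:quotients}

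Throughout this section $J=J(Q,W)$ is finite-dimensional. We fix a vertex $i$ and put $M=e_iJ$. We first vary a submodule of $M$ at a single vertex, and then deduce Theorem~\ref{intro:ineq}.

\subsection{The triangle of maps at a vertex}
Fix a vertex $v$. Following \cite[\S10]{DWZ08}, put
\[
M_\In=\bigoplus_{a\colon u\to v}M_u,\qquad M_\Out=\bigoplus_{b\colon v\to u}M_u .
\]
For $a$ ending at $v$ and $b$ starting at $v$, let $W_{ba}$ be the cyclic derivative of $W$ with respect to the path $ab$. Then $\partial_aW=\sum_bb\,W_{ba}$ and $\partial_bW=\sum_aW_{ba}\,a$. Define
\[
M_v\xrightarrow{\ \beta\ }M_\Out\xrightarrow{\ \gamma\ }M_\In\xrightarrow{\ \alpha\ }M_v
\]
by $\beta(m)=(mb)_b$, by $\gamma((m_b)_b)=(\sum_bm_bW_{ba})_a$ and by $\alpha((m_a)_a)=\sum_am_aa$. The Jacobian relations give $\gamma\circ\beta=0$ and $\alpha\circ\gamma=0$.

\begin{lemma}\label{exact}
We have $\ker\alpha=\im\gamma$ and $\dim\coker\alpha=\delta_{iv}$.
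\end{lemma}

\begin{proof}
The cokernel of $\alpha$ is $e_i(A/\m)e_v$. Since $I_W$ contains a power of $\m$, we have $I_W=I_W\m+\sum_bA\,\partial_bW$, the sum being over all arrows. Suppose $\sum_am_aa\in I_W$ with $m_a\in e_iA$. Then
\[
\sum_am_aa=\sum_ar_aa+\sum_{a,b}m_bW_{ba}a
\]
with $r_a\in I_W$ and $m_b\in e_iA$, where $b$ now starts at $v$. Comparing last arrows gives $m_a\equiv\sum_bm_bW_{ba}$ modulo $I_W$.
\end{proof}

\begin{notation}
Let $\mathcal S$ be the finite set of dimension vectors of quotients of $M$. For $f\in\mathcal S$ put
\[
\mu_v(f)=\delta_{iv}+\sum_{u\to v}f_u-\sum_{v\to u}f_u .
\]
We write $\epsilon_v$ for the $v$-th coordinate vector.
\end{notation}

\begin{lemma}\label{segment}
For every $f\in\mathcal S$ and every vertex $v$ there are $f'\in\mathcal S$ and $\ell\geq\mu_v(f)$ such that $f'+\ell\epsilon_v\in\mathcal S$.
\end{lemma}

\begin{proof}
Let $f$ be the dimension vector of $M/N$. As $N$ is a submodule, we have $\alpha(N_\In)\subset N_v\subset\beta^{-1}(N_\Out)$. Replacing $N_v$ by either of the two outer spaces gives a submodule again. So it suffices to show that their dimensions differ by at least $\mu_v(f)$.

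The map $\gamma$ induces $\bar\gamma\colon(M/N)_\Out\to(M/N)_\In$. Let $\rho$ be its rank. By Lemma~\ref{exact} we have $\alpha(M_\In)/\alpha(N_\In)\cong\coker\bar\gamma$, so
\[
\codim\alpha(N_\In)=\delta_{iv}+\sum_{u\to v}f_u-\rho .
\]
On the other hand, $\beta$ embeds $M_v/\beta^{-1}(N_\Out)$ in $\ker\bar\gamma$, so
\[
\codim\beta^{-1}(N_\Out)\leq\sum_{v\to u}f_u-\rho .
\]
Subtracting gives the claim.
\end{proof}

\begin{remark}
Varying $N_v$ between these two spaces is the method by which \cite[\S5]{DWZ10} computes the mutation of $F$-polynomials. Lemma~\ref{segment} is a numerical form of that argument.
\end{remark}

\subsection{The inequality}\label{sec:ineq}

\begin{proof}[Proof of Theorem~\ref{intro:ineq}]
By \eqref{eq:balanced}, every $f\in\mathcal S$ satisfies
\begin{equation}\label{eq:plane}
\sum_un_u\mu_u(f)=n_i .
\end{equation}
Put $d_u=\max_{f\in\mathcal S}\mu_u(f)$ and $D=\sum_un_ud_u$. Then $D\geq n_i>0$.

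Fix $v$, and apply Lemma~\ref{segment} to a vector at which $\mu_v$ is maximal. We obtain $f'$ and $f'+\ell\epsilon_v$ in $\mathcal S$ with $\ell\geq d_v$. Let $m_{vu}$ be the number of arrows $v\to u$. We claim that
\[
\mu_u(f')\leq d_u-m_{vu}d_v\qquad\text{for all }u.
\]
This is clear if $m_{vu}=0$. If $m_{vu}>0$, there is no arrow $u\to v$, and so $\mu_u(f')=\mu_u(f'+\ell\epsilon_v)-m_{vu}\ell$. The claim follows.

Substituting in \eqref{eq:plane} gives $n_i\leq D-w_vd_v$, that is,
\[
n_vd_v\leq\frac{n_v}{w_v}(D-n_i).
\]
Summing over $v$ we get $D\leq(D-n_i)\sum_vn_v/w_v$. Since $0\leq D-n_i<D$, the sum exceeds $1$.

For $Q(a,b,c)$ the vector $n=(b,c,a)$ is balanced, with $w=(ac,ab,bc)$. In this case $\sum_vn_v/w_v=(a^2+b^2+c^2)/abc$.
\end{proof}

\section{Quivers built from double arrows}\label{sec:double}

In this section $Q=X(k_1,\dots,k_r)$ and $k=k_1+\dots+k_r$. We bring a general potential to a normal form, and then eliminate all vertices but the central one.

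\begin{notation}
Partition $\{1,\dots,k\}$ into blocks $B$ of sizes $k_1,\dots,k_r$. The vertices of $Q$ are $0$ and, for each block, $B'$ and $B''$. The arrows are
\[
q_i\colon0\to B',\qquad x_B,y_B\colon B'\to B'',\qquad p_i\colon B''\to0\qquad(i\in B).
\]
We drop the index from $x_B$ and $y_B$ when the neighbouring arrows determine it. A \emph{loop} will mean a path of length three from $0$ to $0$. Up to rotation, every cycle is a product of loops. We put $t_i=q_iyp_i$.
\end{notation}

\subsection{A normal form}
Let $\mathcal P_k$ be the space of noncommutative power series in $t_1,\dots,t_k$ all of whose terms have degree at least two. For $\Phi\in\mathcal P_k$, and for scalars $\lambda_i$ that are distinct within each block, put
\[
W_\lambda=\sum_{i=1}^kq_i(x+\lambda_iy)p_i,\qquad W_{\lambda,\Phi}=W_\lambda+\Phi(t_1,\dots,t_k).
\]

\begin{lemma}\label{normal}
If $Q$ is Jacobi-finite, then $\dim J(Q,W_{\lambda,\Phi})<\infty$ for some $\lambda$ and $\Phi$.
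\end{lemma}

\begin{proof}
The cubic part of a potential has the form $\sum_B\sum_{i,j\in B}q_i(U^B_{ij}x+V^B_{ij}y)p_j$. By Proposition~\ref{invariance} we can choose $W$ with $\dim J(Q,W)<\infty$ such that each $U^B$ is invertible and each $(U^B)^{-1}V^B$ has distinct eigenvalues. After a linear change of the $q_i$ and of the $p_i$, the cubic part is $W_\lambda$.

Consider the ideal generated by $\partial_{q_i}W_\lambda=(x+\lambda_iy)p_i$ and $\partial_{p_i}W_\lambda=q_i(x+\lambda_iy)$. Modulo this ideal,
\[
q_ixp_j\equiv-\lambda_jq_iyp_j\equiv-\lambda_iq_iyp_j .
\]
Hence every loop is congruent to a scalar multiple of some $t_i$. For $s\geq2$, the part of $W$ of length $3s$ is therefore, up to rotation, of the form
\[
\Phi_s(t_1,\dots,t_k)+\sum_i\big(\xi_i\,\partial_{q_i}W_\lambda+\eta_i\,\partial_{p_i}W_\lambda\big).
\]
Here $\Phi_s$ is homogeneous of degree $s$, and $\xi_i$ and $\eta_i$ are combinations of paths of length $3s-2$ parallel to $q_i$ and $p_i$. The substitution $q_i\mapsto q_i-\xi_i$, $p_i\mapsto p_i-\eta_i$ removes the second summand, and otherwise changes only terms of length greater than $3s$. We do this for $s=2,3,\dots$ in turn. The composite converges to an automorphism of $A$, and (J1) applies.
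\end{proof}

\subsection{The algebra at the central vertex}

\begin{definition}
Let $F=\C\langle\!\langle t_1,\dots,t_k\rangle\!\rangle/\overline{(t_1^2,\dots,t_k^2)}$, with maximal ideal $\n$. For $\Phi\in\mathcal P_k$ let $u_i=\partial_{t_i}\Phi$ be its cyclic derivatives. We define
\[
\rho_i=t_iu_i-u_it_i\in\n^2,\qquad R_\Phi=F/\overline{(\rho_1,\dots,\rho_k)} .
\]
We also write $\n$ for the maximal ideal of $R_\Phi$.
\end{definition}

\begin{proposition}\label{corner}
The algebra $J=J(Q,W_{\lambda,\Phi})$ is finite-dimensional if and only if $R_\Phi$ is.
\end{proposition}

\begin{proof}
The cyclic derivatives of $W_{\lambda,\Phi}$ with respect to $x_B$, $y_B$, $q_i$ and $p_i$ are, in this order,
\begin{equation}\label{eq:relations}
\begin{gathered}
\sum_{i\in B}p_iq_i,\qquad\sum_{i\in B}p_i(\lambda_i+u_i)q_i,\\
xp_i+yp_i(\lambda_i+u_i),\qquad q_ix+(\lambda_i+u_i)q_iy .
\end{gathered}
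\end{equation}

Suppose first that $R_\Phi$ is finite-dimensional. For $i,j$ in the same block put $m_{ij}=q_iyp_j$. The last two relations give, in $J$,
\begin{equation}\label{eq:loops}
-q_ixp_j=m_{ij}(\lambda_j+u_j)=(\lambda_i+u_i)m_{ij}.
\end{equation}
If $i\neq j$, then $m_{ij}=(\lambda_j-\lambda_i)^{-1}(u_im_{ij}-m_{ij}u_j)$. Iterating, we see that $m_{ij}$ lies in the image of every power of $\m$, so $m_{ij}=0$. If $i=j$, then \eqref{eq:loops} says that $\rho_i=0$. Multiplying the first relation by $q_iy$ on the left and by $yp_i$ on the right gives $t_i^2=0$.

We thus obtain a homomorphism $R_\Phi\to e_0Je_0$, and by \eqref{eq:loops} every loop lies in the image of $\n$. If $\n^N=0$ in $R_\Phi$, then all products of $N$ loops vanish in $J$. Hence so do all paths of length $3N+2$, and $J$ is finite-dimensional.

For the converse, fix $N$ and put $V=R_\Phi/\n^N$. We define a representation $M$ of $Q$ by
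\[
M_0=V,\qquad M_{B'}=M_{B''}=\bigoplus_{i\in B}V/Vt_i .
\]
Writing $[v]_i$ for the class of $v$ in the $i$-th summand, the arrows act by
\[
v\,q_i=[v]_i,\qquad[v]_i\,y=[v]_i,\qquad[v]_i\,x=-[v(\lambda_i+u_i)]_i,\qquad[v]_i\,p_j=\delta_{ij}\,vt_i .
\]
These maps are well defined because $t_i^2=0$ and $t_iu_i=u_it_i$. The loop $q_iyp_i$ acts on $V$ as right multiplication by $t_i$. Every loop acts by an element of $\n$, so long paths act by zero.

We check the relations \eqref{eq:relations}. The first two send $[v]_i$ to $[vt_i]_i=0$ and to $[vt_i(\lambda_i+u_i)]_i=0$. The third sends $[v]_j$ to $\delta_{ij}v\rho_i=0$. The fourth holds by the definition of the action of $x$. So $M$ is a $J$-module, and $V=1\cdot e_0Je_0$. It follows that $\dim R_\Phi/\n^N\leq\dim J$ for all $N$.
\end{proof}

\begin{remark}\label{fewer}
If $\Phi'\in\mathcal P_{k-1}$ is obtained from $\Phi$ by setting $t_k=0$, then $R_{\Phi'}$ is a quotient of $R_\Phi$.
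\end{remark}

\section{Growth of the local algebras}\label{sec:growth}

In this section we prove Theorem~\ref{intro:X}. We start with the graded member of the family $R_\Phi$. We then establish two inequalities of Golod--Shafarevich type, and combine them with semicontinuity. The combination of a known syzygy with a comparison against one well-behaved potential follows the approach to potential algebras in \cite{IS19}.

\subsection{The special fiber}
Let $\Phi_0=\sum_{i<j}t_it_j$ and $z=t_1+\dots+t_k$. Then $u_i=z-t_i$ and $\rho_i=[t_i,z]$. So $R_{\Phi_0}$ is the completion of the graded algebra
\[
S=\C\langle t_1,\dots,t_k\rangle/(t_i^2,\ [t_i,z]).
\]
We put $\bar S=S/(z)$. Algebras of this kind arise from the central extensions of preprojective algebras studied in \cite{ER06}. The facts we need have short direct proofs.

Write $\sigma_{ij}=t_it_j+t_jt_i$ for $i\neq j$. Since $t_i^2=t_j^2=0$, the element $\sigma_{ij}$ equals $(t_i+t_j)^2$ and commutes with $t_i$ and $t_j$.

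\begin{lemma}\label{three}
If $k\leq3$, then $S$ vanishes in degrees $\geq7$.
\end{lemma}

\begin{proof}
By Remark~\ref{fewer} we may take $k=3$. The relation $t_3^2=0$ reads
\[
z^2-2z(t_1+t_2)+\sigma_{12}=0 .
\]
Its commutator with $t_1$ gives $z[t_1,t_2]=0$, and by symmetry $z[t_i,t_j]=0$ for all $i,j$. A word of length four repeats a letter, so it is annihilated by $z$. On the other hand, $\bar S$ is generated by $t_1$ and $t_2$, which anticommute there. Hence every word of length three is a multiple of $z$.
\end{proof}

\begin{lemma}\label{four}
Let $k=4$. Consider the graded right $S$-modules
\[
G_i=S/t_iS,\qquad C=(G_1\oplus\dots\oplus G_4)/\{(s,s,s,s):s\in S\}.
\]
In degree $d$, the dimension of $G_i$ is at most $\binom{d+2}2$, and that of $C$ is at most $3\binom{d+2}2-\binom{d+1}2$.
\end{lemma}

\begin{proof}
As $z$ is central of degree one, it is enough to show that in degree $d$
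\begin{equation}\label{eq:modz}
\dim(G_i/G_iz)_d\leq d+1,\qquad\dim(C/Cz)_d\leq2d+3 .
\end{equation}
In $\bar S$ we have $t_1+t_2=-(t_3+t_4)$, so $\sigma_{12}=\sigma_{34}$. This element commutes with all four generators, and the same holds for every $\sigma_{ij}$. Moreover, $\sigma_{12}+\sigma_{13}+\sigma_{23}=t_4^2=0$. Thus $\bar S$ is spanned over $\C[\sigma_{12},\sigma_{13}]$ by the increasing square-free words in $t_1,t_2,t_3$. Consequently $\bar S/t_1\bar S$ is spanned over the same ring by $1,t_2,t_3,t_2t_3$. Its Hilbert series is bounded coefficientwise by $(1+\tau)^2/(1-\tau^2)^2=(1-\tau)^{-2}$. By symmetry this proves the first bound in \eqref{eq:modz}. Since $t_1\bar S$ is a quotient of $\bar S/t_1\bar S$ shifted by one, we also get $\dim\bar S_d\leq2d+1$.

For the second bound let $E=\C\langle t_1,\dots,t_4\rangle/(t_i^2)$, and let $K\subset E$ be the ideal generated by $z$, so that $\bar S=E/K$. The words with no two equal adjacent letters form a basis of $E$. Hence $E_{>0}=\bigoplus_it_iE$, and left multiplication by $t_i$ identifies $E/t_iE$ with $t_iE$. It follows that
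\[
E_{>0}/E_{>0}K\cong\bigoplus_i\bar S/t_i\bar S,
\]
with a shift of degree by one. Now $K=zE+E_{>0}K$, and $zs=\sum_it_is$ corresponds to $(s,s,s,s)$. Therefore $(C/Cz)_d\cong\bar S_{d+1}$, which has dimension at most $2d+3$.
\end{proof}

\subsection{Two inequalities}

\begin{notation}
For $\Phi\in\mathcal P_k$ and $N\geq0$ put $R_N=R_\Phi/\n^N$, and let
\[
G_{i,N}=R_N/t_iR_N,\qquad C_N=\Big(\bigoplus_iG_{i,N}\Big)\Big/\{(s,\dots,s):s\in R_N\}.
\]
Denote the dimensions of $R_N$, $G_{i,N}$ and $C_N$ by $h_N$, $g_{i,N}$ and $c_N$.
\end{notation}

Each of these numbers is the dimension of the cokernel of a matrix that depends polynomially on finitely many coefficients of $\Phi$. So they are upper semicontinuous functions of $\Phi$.

\begin{lemma}\label{GS}
For all $\Phi$ and all $N\geq1$,
\[
h_N\leq g_{i,N}+g_{i,N-1},\qquad h_{N+1}\geq1+\sum_ig_{i,N}-c_{N-1}.
\]
\end{lemma}

\begin{proof}
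Left multiplication by $t_i$ maps $G_{i,N-1}$ onto $t_iR_N$. This gives the first inequality.

Let $I\subset F$ be the ideal generated by the $\rho_i$. As in the previous proof, $\n=\bigoplus_it_iF$ and $t_iF\cong F/t_iF$. Hence
\[
Y:=\n/(\n I+\n^{N+1})\cong\bigoplus_iG_{i,N}.
\]
The space $Y$ surjects onto $\n/(I+\n^{N+1})$, which has dimension $h_{N+1}-1$. Since $I=\sum_i\rho_iF+\n I$, the kernel of this surjection is the image of
\[
F^k\to Y,\qquad(s_1,\dots,s_k)\mapsto\sum_i\rho_is_i .
\]
The class of $\rho_is$ in $Y$ vanishes in each of the following cases:
\begin{itemize}
\item $s\in I+\n^{N-1}$, because $\rho_i\in\n^2$;
\item $s\in t_iF$, because $\rho_it_i=t_iu_it_i=-t_i\rho_i\in\n I$.
\end{itemize}
Finally, $\sum_i\rho_i=\sum_i[t_i,\partial_{t_i}\Phi]=0$. So the map factors through $C_{N-1}$, and the second inequality follows.
\end{proof}

\subsection{The general fiber}\label{sec:general}

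\begin{proposition}\label{growth}
If $k\geq4$, then for every $\Phi\in\mathcal P_k$ and every $L\geq1$
\[
\dim R_\Phi/\n^L\geq1^2+2^2+\dots+L^2 .
\]
\end{proposition}

\begin{proof}
By Remark~\ref{fewer} we may take $k=4$. Put $\Delta_N=N(N+1)(N+2)/6$. Then $\Delta_{-1}=\Delta_0=0$, and
\begin{equation}\label{eq:third}
\Delta_{N+1}-3\Delta_N+3\Delta_{N-1}-\Delta_{N-2}=1 .
\end{equation}
The claim is that $h_L\geq\Delta_L+\Delta_{L-1}$.

Only finitely many coefficients of $\Phi$ affect $R_L$, and we work in the affine space of these coefficients. Let $\mathcal U$ be the open subset on which
\[
g_{i,N}\leq\Delta_N\quad\text{and}\quad c_N\leq3\Delta_N-\Delta_{N-1}\qquad\text{for all }i\text{ and all }0\leq N\leq L.
\]
Summing the bounds of Lemma~\ref{four} over $d<N$ shows that $\Phi_0\in\mathcal U$. Hence $\mathcal U$ is dense.

For $\Phi\in\mathcal U$ we prove $h_N\geq\Delta_N+\Delta_{N-1}$ for $1\leq N\leq L$ by induction. We have $h_1=1$. Assume the bound for some $N<L$. The first inequality of Lemma~\ref{GS} gives $g_{i,N}\geq h_N-g_{i,N-1}\geq\Delta_N$. The second, together with \eqref{eq:third}, then gives
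\[
h_{N+1}\geq1+4\Delta_N-3\Delta_{N-1}+\Delta_{N-2}=\Delta_{N+1}+\Delta_N .
\]
So $h_L\geq\Delta_L+\Delta_{L-1}$ on $\mathcal U$. By upper semicontinuity this is a closed condition, and therefore it holds for every $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:X}]
If $k\leq3$, then $J(Q,W_{\lambda,\Phi_0})$ is finite-dimensional by Lemma~\ref{three} and Proposition~\ref{corner}. If $k\geq4$, then every $R_\Phi$ is infinite-dimensional by Proposition~\ref{growth}. By Proposition~\ref{corner} and Lemma~\ref{normal}, the quiver is not Jacobi-finite.
\end{proof}

\section{Classification and applications}\label{sec:applications}

In this section we assemble the classification, describe the exceptional class, and draw a consequence for larger quivers.

\subsection{Quivers with three vertices}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{invariance} it suffices to consider the quivers listed in Lemma~\ref{descent}. An acyclic quiver is Jacobi-finite, with $W=0$. A triangle with $a^2+b^2+c^2\leq abc$ is not Jacobi-finite, by Theorem~\ref{intro:ineq}. The quiver $Q(2,k,k)=X(k)$ is Jacobi-finite exactly when $k\leq3$, by Theorem~\ref{intro:X}.
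\end{proof}

\subsection{The class of $Q(2,3,3)$}
Let $\theta=(3+\sqrt5)/2$ and $L_j=\theta^j+\theta^{-j}$, so that
\[
L_0,L_1,L_2,\dots=2,3,7,18,47,\dots
\]
Recall that a \emph{reddening sequence} is a sequence of mutations after which all $\mathbf c$-vectors are nonpositive.

\begin{corollary}
The mutation class of $Q(2,3,3)$ consists of the oriented triangles with multiplicities $L_i,L_j,L_{i+j}$, where $i,j\geq0$ are coprime. It is infinite. Each of its members has a nondegenerate potential with finite-dimensional Jacobian algebra, and none has a reddening sequence.
\end{corollary}

\begin{proof}
We have $L_iL_j=L_{i+j}+L_{|i-j|}$. So mutation replaces $i+j$ by $|i-j|$, or $i$ by $i+2j$, or $j$ by $2i+j$. The Euclidean algorithm leads from any coprime pair to $(0,1)$, which gives $Q(2,3,3)$. The potentials exist by Theorem~\ref{main} and Proposition~\ref{invariance}.

The last claim follows from the argument of Seven \cite{Sev14}, which we recall. Let $n_v$ be the multiplicity of the side opposite to $v$. By sign-coherence \cite{DWZ10}, mutation at $v$ replaces $\mathbf c_v$ by $-\mathbf c_v$ and, for exactly one neighbour $u$, replaces $\mathbf c_u$ by $\mathbf c_u+n_{u'}\mathbf c_v$, where $u'$ is the third vertex. It also replaces $n_v$ by $n_un_{u'}-n_v$. Hence $\sum_vn_v\mathbf c_v$ never changes. It is initially a positive vector, and the $n_v$ stay positive. So the $\mathbf c$-vectors are never all nonpositive.
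\end{proof}

\subsection{Quivers with large multiplicities}

\begin{corollary}
Fix $d\geq1$. Among the quivers on the vertex set $\{1,\dots,d\}$ with all multiplicities at most $H$, the proportion that are Jacobi-finite but not acyclic tends to $0$ as $H\to\infty$. The proportion of Jacobi-finite quivers tends to $d!/2^{d(d-1)/2}$.
\end{corollary}

\begin{proof}
With proportion tending to $1$, any two vertices are joined by at least $H^{3/4}$ arrows. Such a quiver is either acyclic or contains a full subquiver $Q(a,b,c)$. In the second case
\[
a^2+b^2+c^2\leq3H^2\leq H^{9/4}\leq abc
\]
for large $H$, so the quiver is not Jacobi-finite by Theorem~\ref{intro:ineq} and (J4). Exactly $d!$ of the $2^{d(d-1)/2}$ orientations of the complete graph are acyclic.
\end{proof}

\end{document}
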